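# The Haar functional on quadratic elements of the quantum $SU(2)$ group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koornwinder's spherical elements form a two-parameter family of quadratic forms in the generators of the quantum $SU(2)$ group, and on the algebra generated by one of them the Haar functional is an Askey–Wilson integral. We determine the Haar functional on the algebra generated by an arbitrary self-adjoint quadratic form. The density, the mass points and the support of the measure are given explicitly in terms of the characteristic polynomial of a real symmetric $4\times4$ matrix. The operators involved are five-diagonal, and they are analysed by means of a factorisation and an index formula. The case of an arbitrary self-adjoint linear form follows.

## 1. Introduction

A self-adjoint element $\rho$ of the $C^*$-algebra $A_q(SU(2))$ has a distribution with respect to the Haar functional $h$, i.e. a probability measure $\mu$ such that $h(p(\rho))=\int p\,d\mu$ for continuous $p$. Although $h$ is known on all ordered monomials in the generators $\alpha$, $\gamma$ and their adjoints, $\mu$ has been found for few elements. Woronowicz [16, App. A.1] obtained the semicircle law for $\alpha+\alpha^*$. Koornwinder [13, thm. 5.3] obtained an Askey–Wilson measure for his spherical elements $\rho_{\tau,\sigma}$, and a $q$-integral in a limiting case, see also Noumi and Mimachi [14].

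Koelink and Verding [12] recovered these measures from a spectral analysis in the irreducible representations of the $C^*$-algebra. Their main theorem [12, thm. 6.1] concerns $\rho_{\tau,\sigma}$. Its proof splits the corresponding operator into two Jacobi matrices and uses the Poisson kernel of the Al-Salam–Chihara polynomials. Banica, Collins and Zinn-Justin [2] applied this method to one particular linear form for $q<0$. Askey–Wilson type measures have also been found for the quantum unitary groups [4], the quantum $SU(1,1)$ group [11] and the dynamical quantum $SU(2)$ group [10]. In these three papers the quantum group changes, while the generator remains spherical.

Here we remove the condition that the element be spherical. Up to an additive constant, a self-adjoint quadratic form $\rho$ in $\alpha,\alpha^*,\gamma,\gamma^*$ depends on nine real parameters, and theorem 5.1 gives its distribution for all values of these parameters and for both signs of $q$. To our knowledge this distribution was known only in special cases. The result rests on the identity
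$$
h\Bigl(\bigl(\rho^2-(q+q^{-1})y\rho+y^2+\tfrac14\kappa^2(q^{-1}-q)^2\bigr)^{-1}\Bigr)=\frac1{\sqrt{\det(y-M)}}
\tag{1.1}
$$
for large $y>0$. Here $M$ is the matrix of a quadratic form on $\mathbb R^4$ which is read off from $\rho$, and $\kappa/2$ is the modulus of the coefficient of $\alpha^2$. For $\kappa=1$ we get a four-parameter family of distinct measures, and Koornwinder's measures are those for which $M$ has two double eigenvalues. When a double eigenvalue splits, the corresponding mass points open up into intervals of absolutely continuous spectrum.

From [12] we take the plan of computing a weighted trace in each irreducible representation and averaging afterwards. The computation itself is different, since we use no eigenvectors. We factorise the operator, interchange the factors, and obtain a difference equation for the trace from a Fredholm index. The algebraic part of this step is related to known factorisations of the Askey–Wilson difference operator, cf. remark 4.3.

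Quadratic elements and their matrices are introduced in §2, and §3 contains the analytic tools. In §4 we prove (1.1) and express all moments of $\rho$ as integrals over the ordinary three-sphere. The measure and the spectrum are determined in §5. In §6 we treat linear forms and show how the three theorems of [12] follow.

Throughout, $q$ is real with $0<|q|<1$, and $\mathbb Z_+=\{0,1,2,\dots\}$. We put
$$
\delta=q^{-1}-q,\qquad [n]=\frac{q^{-n}-q^n}{q^{-1}-q},\qquad (a_1,\dots,a_r;q)_n=\prod_{j=1}^r\prod_{i=0}^{n-1}(1-a_jq^i),
$$
the last notation being that of [6]. The Chebyshev polynomials are $T_n(\cos\theta)=\cos n\theta$ and $U_n(\cos\theta)=\sin((n+1)\theta)/\sin\theta$. In a $*$-algebra we write $\operatorname{Re}f=(f+f^*)/2$.

## 2. Quadratic elements of the quantum $SU(2)$ group

The algebra $A_q(SU(2))$ is the universal unital $C^*$-algebra with generators $\alpha,\gamma$ and relations
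$$
\alpha\gamma=q\gamma\alpha,\quad \alpha\gamma^*=q\gamma^*\alpha,\quad \gamma\gamma^*=\gamma^*\gamma,\quad
\alpha^*\alpha+\gamma^*\gamma=1=\alpha\alpha^*+q^2\gamma^*\gamma .
\tag{2.1}
$$
On $\ell^2(\mathbb Z_+)$ define $Se_n=\sqrt{1-q^{2n}}\,e_{n-1}$, $Ke_n=q^ne_n$ and $D=K^2$. Then
$$
SK=qKS,\qquad KS^*=qS^*K,\qquad S^*S=1-D,\qquad SS^*=1-q^2D.
\tag{2.2}
$$
The representations $\pi_\phi(\alpha)=S$, $\pi_\phi(\gamma)=e^{i\phi}K$ separate the elements of $A_q(SU(2))$. Woronowicz's formula [16, App. A.1] for the Haar functional, in the form given in [12, §2] and, for $q<0$, in [2, §3], reads
$$
h(f)=\frac1{2\pi}\int_0^{2\pi}h_\phi(f)\,d\phi,\qquad h_\phi(f)=(1-q^2)\operatorname{tr}\bigl(D\pi_\phi(f)\bigr).
\tag{2.3}
$$
Each $h_\phi$ is a state. Since $D$ is injective and $h_\phi(f)$ is continuous in $\phi$, the state $h$ is faithful.

By a *quadratic element* we mean
$$
\rho=\operatorname{Re}\bigl(A\alpha^2+q(B\gamma+C\gamma^*)\alpha+qE\gamma^2\bigr)+qF\gamma^*\gamma,
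\qquad A,B,C,E\in\mathbb C,\ F\in\mathbb R.
\tag{2.4}
$$
By (2.1), every self-adjoint linear combination of products of two of $\alpha,\alpha^*,\gamma,\gamma^*$ is a quadratic element plus a real constant. This applies in particular to every self-adjoint linear combination of the matrix elements of the spin one corepresentation.

For $v\in\mathbb R^4$ put $\xi=v_1+iv_2$ and $\eta=v_3+iv_4$. We attach to $\rho$ the quadratic form
$$
Q(v)=\operatorname{Re}\bigl(A\xi^2+(B\eta+C\bar\eta)\xi+E\eta^2\bigr)+F|\eta|^2=v^TMv,
\tag{2.5}
$$
with $M$ real and symmetric, and we set
$$
\kappa=|A|,\qquad \chi(y)=\det(y-M),\qquad J(u)=\tfrac12(u+\kappa^2u^{-1}).
$$
For $\kappa=0$ this means $J(u)=u/2$.

The automorphism $\alpha\mapsto e^{i\psi}\alpha$, $\gamma\mapsto\gamma$ is implemented in every $\pi_\phi$ by a diagonal unitary operator, so it preserves $h_\phi$. It changes $Q$ by a rotation of $\xi$. In the proofs we may therefore assume that $A=\kappa$, and we do so.

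The upper left $2\times2$ block of $M$ is then $\operatorname{diag}(\kappa,-\kappa)$, and the other entries of the symmetric matrix $M$ are arbitrary. By Cauchy's interlacing theorem its eigenvalues $m_1\le m_2\le m_3\le m_4$ satisfy
$$
m_1\le-\kappa\le m_3,\qquad m_2\le\kappa\le m_4.
\tag{2.6}
$$
Every such quadruple occurs. Indeed, take the direct sum of a symmetric $2\times 2$ matrix with eigenvalues $m_2,m_4$ and first diagonal entry $\kappa$, and one with eigenvalues $m_1,m_3$ and first diagonal entry $-\kappa$.

## 3. Stieltjes transforms and Fredholm operators

Let $\mu$ be a compactly supported probability measure on $\mathbb R$, and let $G(z)=\int(z-t)^{-1}d\mu(t)$ be its Stieltjes transform. We use the following standard facts.

(i) On the upper half-plane $\mathbb C_+$ we have $\operatorname{Im}G(z)<0$ and $|G(z)|\le1/\operatorname{Im}z$. Moreover, $G(z)=O(1/z)$ at infinity.

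(ii) If $G$ extends continuously from $\mathbb C_+$ to an open subset of $\mathbb R$, then $\mu$ is absolutely continuous on that set, with density $-\pi^{-1}\operatorname{Im}G$.

(iii) If $z\in\mathbb C_+$ tends non-tangentially to $x\in\mathbb R$, then $(z-x)G(z)\to\mu(\{x\})$.

We also need Calderón's formula, cf. [8, prop. 19.1.14]. If $L$ and $N$ are bounded operators on a Hilbert space, and $1-NL$ and $1-LN$ are of trace class, then
$$
\operatorname{ind}L=\dim\ker L-\dim\ker L^*=\operatorname{tr}(1-NL)-\operatorname{tr}(1-LN).
\tag{3.1}
$$
The next lemma is a weighted form of the familiar expression of an index as the trace of a difference of two resolvents, cf. Callias [3].

**Lemma 3.1.** *Let $L$ and $\tilde L$ be Fredholm operators of the same index, and let $V$ be a self-adjoint Hilbert–Schmidt operator with $VL=\tilde LV$. If $H=L^*L+V^2$ and $\tilde H=\tilde L\tilde L^*+V^2$ are invertible, then*
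$$
\operatorname{tr}(V^2H^{-1})-\operatorname{tr}(V^2\tilde H^{-1})=\operatorname{ind}L .
$$

*Proof.* The relation $VL=\tilde LV$ shows that
$$
T=\begin{pmatrix}L&V\\ V&-\tilde L^*\end{pmatrix}\quad\text{satisfies}\quad
T^*T=\begin{pmatrix}H&0\\0&\tilde H\end{pmatrix}.
$$
So $T$ is injective. It is a compact perturbation of $\operatorname{diag}(L,-\tilde L^*)$, which has index zero. Hence $T$ is invertible and $T(T^*T)^{-1}T^*=1$. The upper left entry of this identity is $LH^{-1}L^*+V\tilde H^{-1}V=1$. With $N=H^{-1}L^*$ we thus have $1-LN=V\tilde H^{-1}V$ and $1-NL=H^{-1}V^2$. Now apply (3.1). ∎

## 4. The Haar functional on polynomials in a quadratic element

For a polynomial $P$ define the polynomial $\mathcal D_qP$ by
$$
(\mathcal D_qP)(J(u))=\frac{P(J(qu))-P(J(u/q))}{J(qu)-J(u/q)}.
$$
For $\kappa=1$ this is the Askey–Wilson divided difference operator in base $q^2$, cf. [1], and $\mathcal D_qT_{n+1}=[n+1]U_n$. For any $\kappa$ the operator $\mathcal D_q$ lowers the degree by exactly one, so the following theorem determines all moments of $\rho$.

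**Theorem 4.1.** *Let $\rho$ be a quadratic element, and let $dv$ be the rotation invariant probability measure on the unit sphere $\mathbb S^3\subset\mathbb R^4$. Then (1.1) holds for large $y>0$, and for every polynomial $P$*
$$
h\bigl((\mathcal D_qP)(\rho)\bigr)=\int_{\mathbb S^3}P'(Q(v))\,dv .
\tag{4.1}
$$
*If $\kappa=1$, then for small $|z|$*
$$
\sum_{n=0}^\infty[n+1]\,h\bigl(U_n(\rho)\bigr)z^n=\frac{1-z^2}{\sqrt{\det(1-2zM+z^2)}} .
\tag{4.2}
$$

For the proof we first fix $\phi$ and consider the five-diagonal operator $X=\pi_\phi(\rho)$. It is given by
$$
2X=\kappa(S^2+S^{*2})+qb\,KS+q\bar b\,S^*K+2qc\,D,
\tag{4.3}
$$
where $b=b_1+ib_2=Be^{i\phi}+Ce^{-i\phi}$ with $b_1,b_2$ real, and $c=\operatorname{Re}(Ee^{2i\phi})+F$. Put
$$
\lambda_\phi(y)=y-c-\frac{b_1^2}{4(y-\kappa)}-\frac{b_2^2}{4(y+\kappa)} .
\tag{4.4}
$$

**Proposition 4.2.** *Let $u>\kappa$ and $y=J(u/q)$. There are Fredholm operators $L$ and $\tilde L$ of index one such that $KL=\tilde LK$ and*
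$$
\begin{aligned}
2\bigl(J(u)-X\bigr)&=L^*L+2q\lambda_\phi(y)D,\\
2\bigl(J(u/q^2)-X\bigr)&=\tilde L\tilde L^*+2q\lambda_\phi(y)D .
\end{aligned}
\tag{4.5}
$$

*Proof.* Let $r=u^{1/2}$ and $t=\kappa u^{-1/2}$, so that $r>t\ge0$ and $rt=\kappa$. For $s\in\mathbb C$ put
$$
L=rS-tS^*+sK,\qquad \tilde L=q^{-1}rS-qtS^*+sK .
$$
By (2.2) we have $KL=\tilde LK$. Multiplying out and using (2.2) again gives
$$
L^*L=r^2+t^2+Y,\qquad \tilde L\tilde L^*=q^{-2}r^2+q^2t^2+Y,
$$
with the same operator
$$
Y=-\kappa(S^2+S^{*2})+(r\bar s-qts)KS+(rs-qt\bar s)S^*K+(|s|^2-r^2-q^2t^2)D
$$
in both formulas. The two constants are $2J(u)$ and $2J(u/q^2)$. Now choose
$$
s=-\frac{qb_1}{r-qt}+i\,\frac{qb_2}{r+qt},
$$
so that $r\bar s-qts=-qb$. Since $r^2+q^2t^2=2qy$ and $(r\mp qt)^2=2q(y\mp\kappa)$, we get
$$
|s|^2-r^2-q^2t^2=\frac{qb_1^2}{2(y-\kappa)}+\frac{qb_2^2}{2(y+\kappa)}-2qy=-2q\bigl(c+\lambda_\phi(y)\bigr).
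$$
Comparison with (4.3) shows that $Y=-2X-2q\lambda_\phi(y)D$, which is (4.5).

Let $S_0$ be the backward shift, which has index one. The operators $S-S_0$ and $K$ are compact, so $L$ is a compact perturbation of $rS_0-tS_0^*=S_0(r-tS_0^{*2})$. The last factor is invertible because $t<r$. Hence $L$ has index one. The same argument applies to $\tilde L$, since $|qt|<|r/q|$. ∎

*Remark 4.3.* A factorisation of $\rho_{\tau,\sigma}$ minus one particular constant into two linear factors is used in [12, proof of prop. 6.2]. The relations (2.2) are also those of a degenerate Sklyanin algebra with a fixed value of the Casimir element. Gorsky and Zabrodin [7] realised the Askey–Wilson second order difference operator as a quadratic element of that algebra. The factorisation of this element, and the effect of interchanging the factors, are discussed by Gaboriaud, Tsujimoto, Vinet and Zhedanov [5, §2.3], who relate them to the contiguity relations of Kalnins and Miller [9]. Proposition 4.2 is an identity of the same kind, arranged so that the factors are adjoint to each other and the interchange moves only the spectral parameter.

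Let $\mu$ and $\mu_\phi$ be the distributions of $\rho$ with respect to $h$ and $h_\phi$. Their Stieltjes transforms are $G(z)=h((z-\rho)^{-1})$ and $G_\phi(z)=(1-q^2)\operatorname{tr}(D(z-X)^{-1})$.

For large $u>0$ the left hand sides of (4.5) are invertible. Also $2q\lambda_\phi(J(u/q))=u+O(1)$ is positive, whatever the sign of $q$. So lemma 3.1 applies with $V=(2q\lambda_\phi(y))^{1/2}K$, and it gives
$$
q\lambda_\phi(y)\Bigl(\operatorname{tr}\bigl(D(J(u)-X)^{-1}\bigr)-\operatorname{tr}\bigl(D(J(u/q^2)-X)^{-1}\bigr)\Bigr)=1 .
$$
The left hand side is analytic in $u$ outside a disc which can be chosen independently of $\phi$. We have proved the following proposition.

**Proposition 4.4.** *For all $\phi$ and all complex $u$ of sufficiently large modulus,*
$$
G_\phi(J(u))-G_\phi(J(u/q^2))=\frac{\delta}{\lambda_\phi(J(u/q))}.
\tag{4.6}
$$

In order to integrate (4.6) over $\phi$ we interpret $\lambda_\phi$ in terms of $M$. The restriction of $Q$ to the hyperplane $\eta\in e^{i\phi}\mathbb R$ has the matrix
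$$
M_\phi=\begin{pmatrix}\kappa&0&b_1/2\\0&-\kappa&-b_2/2\\ b_1/2&-b_2/2&c\end{pmatrix},
$$
and $1/\lambda_\phi(y)$ is the lower right entry of $(y-M_\phi)^{-1}$. Hence $1/\lambda_\phi$ is the Stieltjes transform of a probability measure $\nu_\phi$ carried by at most three points of $[m_1,m_4]$. Let $\nu=\frac1{2\pi}\int_0^{2\pi}\nu_\phi\,d\phi$, and let $g$ be the Stieltjes transform of $\nu$.

Write $M$ in $2\times2$ blocks $M_{ij}$, and form the Schur complement
$$
\Sigma(y)=y-M_{22}-M_{21}(y-M_{11})^{-1}M_{12},\qquad \det\Sigma(y)=\frac{\chi(y)}{y^2-\kappa^2}.
$$
For $n_\phi=(\cos\phi,\sin\phi)^T$ we have $M_{12}n_\phi=\frac12(b_1,-b_2)^T$ and $n_\phi^TM_{22}n_\phi=c$. Thus $\lambda_\phi(y)=n_\phi^T\Sigma(y)n_\phi$. For $y>m_4$ the matrix $\Sigma(y)$ is positive definite, and so
$$
g(y)=\frac1{2\pi}\int_0^{2\pi}\frac{d\phi}{n_\phi^T\Sigma(y)n_\phi}=\frac1{\sqrt{\det\Sigma(y)}}=\sqrt{\frac{y^2-\kappa^2}{\chi(y)}} .
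\tag{4.7}
$$
By analytic continuation $g(y)^2=(y^2-\kappa^2)/\chi(y)$ on $\mathbb C\setminus[m_1,m_4]$. Integrating (4.6) and replacing $u$ by $qu$, we obtain for large $|u|$
$$
G(J(qu))-G(J(u/q))=\delta\,g(J(u)).
\tag{4.8}
$$

Next consider the symmetric polynomial
$$
\Pi(x,y)=x^2-(q+q^{-1})xy+y^2+\tfrac14\kappa^2\delta^2,
$$
which satisfies
$$
\Pi(x,J(u))=\bigl(x-J(qu)\bigr)\bigl(x-J(u/q)\bigr).
\tag{4.9}
$$
Take $y=J(u)$ with $u>0$ large. Then $J(u/q)-J(qu)=\delta\sqrt{y^2-\kappa^2}$, and partial fractions together with (4.7) and (4.8) give
$$
h\bigl(\Pi(\rho,y)^{-1}\bigr)=\frac{G(J(qu))-G(J(u/q))}{J(u/q)-J(qu)}=\chi(y)^{-1/2}.
$$
This is (1.1).

By (4.9) and the symmetry of $\Pi$, the divided difference $\mathcal D_q$ maps the function $x\mapsto(y-x)^{-1}$ to $1/\Pi(x,y)$. Hence $1/\Pi(x,y)=\sum_ny^{-n-1}\mathcal D_q(x^n)$, uniformly for $x$ in a bounded set when $y$ is large. On the other hand, a Gaussian integral in polar coordinates gives
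$$
\chi(y)^{-1/2}=\frac1{\pi^2}\int_{\mathbb R^4}e^{-v^T(y-M)v}\,d^4v=\int_{\mathbb S^3}\frac{dv}{(y-Q(v))^2}
=\sum_{n\ge1}y^{-n-1}\int_{\mathbb S^3}nQ(v)^{n-1}dv .
$$
Comparing coefficients in (1.1) proves (4.1) for $P=x^n$, and so for all $P$.

Finally, let $\kappa=1$ and $u=1/z$. Then
$$
G(J(u))=2\sum_{n=0}^\infty h(U_n(\rho))z^{n+1},\qquad g(J(u))=\frac{2z(1-z^2)}{\sqrt{\det(1-2zM+z^2)}},
$$
and (4.8) becomes (4.2). This completes the proof of theorem 4.1.

*Remark 4.5.* Both sides of (4.1) are polynomials in $F$, in $A,B,C,E$ and in their conjugates, since $\mathcal D_q$ depends polynomially on $\kappa^2=A\bar A$. So (4.1) persists when these nine quantities are given independent complex values. It therefore also gives the moments of quadratic forms which are not self-adjoint.

## 5. The Haar functional on quadratic elements

The function $J$ maps $\{u:|u|>\kappa,\ \operatorname{Im}u>0\}$ conformally onto $\mathbb C_+$, and it extends to a homeomorphism of the closures. For $z$ in the closed upper half-plane we can therefore define
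$$
z_k=J(q^{-2k-1}u),\qquad\text{where } z=J(u),\quad |u|\ge\kappa,\quad \operatorname{Im}u\ge0,\quad k\in\mathbb Z_+ .
\tag{5.1}
$$
For real $x$ the points $x_k$ are non-real if $|x|<\kappa$, and real otherwise. We can now state the main result.

**Theorem 5.1.** *Let $\rho\ne0$ be any quadratic element (2.4). For every continuous function $p$ on the spectrum of $\rho$,*
$$
h\bigl(p(\rho)\bigr)=\int_{\mathbb R}p(x)W(x)\,dx+|\delta|\sum_m\sum_k p(x_{m,k})\sqrt{\frac{2(x_{m,k}^2-\kappa^2)}{\chi''(m)}},
\tag{5.2}
$$
*where, outside a countable set,*
$$
W(x)=\frac{|\delta|}{\pi}\sum_{k=0}^\infty\left|\operatorname{Im}\sqrt{\frac{x_k^2-\kappa^2}{\chi(x_k)}}\,\right| .
\tag{5.3}
$$
*In (5.2) $m$ runs through the double eigenvalues of $M$ with $|m|>\kappa$. Writing $m=J(u_m)$ with $|u_m|>\kappa$, the mass points are $x_{m,k}=J(q^{2k+1}u_m)$, for those $k\in\mathbb Z_+$ with $|q^{2k+1}u_m|>\kappa$.*

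The choice of square root in (5.3) is immaterial. For $|x|>\kappa$ only finitely many terms of (5.3) are non-zero.

We begin the proof by solving (4.8). Replace $u$ by $q^{-2k-1}u$ and sum over $k$. Since $G$ vanishes at infinity, the sum telescopes to
$$
G(z)=\delta\sum_{k=0}^\infty g(z_k)
\tag{5.4}
$$
for $z\in\mathbb C_+$ of large modulus. Let $z$ range over a compact subset of the closed upper half-plane, not containing $0$ if $\kappa=0$. Then $|z_k|\ge\text{const}\cdot q^{-2k}$ for large $k$, so the terms of (5.4) are eventually $O(q^{2k})$, uniformly in $z$. Hence (5.4) holds on all of $\mathbb C_+$ by analytic continuation. The next lemma inverts this relation.

**Lemma 5.2.** *Let $\mu$ and $\nu$ be compactly supported probability measures on $\mathbb R$ whose Stieltjes transforms $G$ and $g$ satisfy (5.4) on $\mathbb C_+$. Suppose that $g^2$ is a rational function $R$. Then $\mu$ has no singular continuous part, and its density is $\pi^{-1}|\delta|\sum_k|\operatorname{Im}\sqrt{R(x_k)}|$. For $|x|>\kappa$,*
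$$
\mu(\{x\})=|\delta|\sum_{k=0}^\infty\nu(\{x_k\})\sqrt{\frac{x^2-\kappa^2}{x_k^2-\kappa^2}} .
\tag{5.5}
$$
*If $\kappa>0$, then $\mu$ has no mass points in $[-\kappa,\kappa]$. If $\kappa=0$, then $\mu(\{0\})=\nu(\{0\})$.*

*Proof.* Replacing $q$ by $-q$ and $\nu$ by its mirror image, whose Stieltjes transform is $-g(-y)$, changes neither the hypothesis nor the conclusion. So assume $q>0$. Then $z\mapsto z_k$ is a continuous injection of the closed upper half-plane into itself.

Let $Z$ be the finite set of real zeros and poles of $R$. Near any other real point, $g$ agrees in $\mathbb C_+$ with a holomorphic square root of $R$. So $g$ extends continuously to $\mathbb R\setminus Z$. Let $Z'$ consist of $\pm\kappa$ and of all real $x$ with $x_k\in Z$ for some $k$. By the lower bound for $|z_k|$, this set is finite if $\kappa>0$ and can accumulate only at $0$ if $\kappa=0$. Thus $Z'$ is closed and countable.

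By the uniform estimate for the tail of (5.4), $G$ extends continuously to $\mathbb R\setminus Z'$. By (i) of §3 we have $-\operatorname{Im}g(x_k)=|\operatorname{Im}\sqrt{R(x_k)}|$, and (ii) gives the stated density on $\mathbb R\setminus Z'$. The rest of $\mu$ is carried by $Z'$, so it is discrete.

The masses follow from (iii). At a real point $x$ with $|x|>\kappa$ the map $z\mapsto z_k$ is holomorphic, with positive derivative $\sqrt{(x_k^2-\kappa^2)/(x^2-\kappa^2)}$. So it preserves non-tangential approach. Multiplying (5.4) by $z-x$ and passing to the limit termwise gives (5.5).

Let $\kappa>0$. The interval $(-\kappa,\kappa)$ does not meet $Z'$. At its end points take $z=J(u)$ with $u=\pm\kappa+\varepsilon(\pm1+i)$ and $\varepsilon\downarrow0$. Then
$$
z\mp\kappa=\frac{(u\mp\kappa)^2}{2u}\sim\frac{i\varepsilon^2}{\kappa},\qquad
\operatorname{Im}z_k\ge\frac\varepsilon2\bigl(q^{-2k-1}-q^{2k+1}\bigr).
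$$
By (i) and (5.4) we get $G(z)=O(1/\varepsilon)$, and hence $\mu(\{\pm\kappa\})=0$.

Let $\kappa=0$. Then $zG(z)=(1-q^2)\sum_kq^{2k}z_kg(z_k)$. For $z=i\varepsilon$ we have $|z_kg(z_k)|\le1$, and each $z_kg(z_k)$ tends to $\nu(\{0\})$ as $\varepsilon\downarrow0$. Dominated convergence finishes the proof. ∎

We apply the lemma with $R(y)=(y^2-\kappa^2)/\chi(y)$, which gives (5.3). By (iii),
$$
\nu(\{m\})^2=\lim_{y\to m}\frac{(y-m)^2(y^2-\kappa^2)}{\chi(y)} .
$$
By (2.6) an eigenvalue $m$ with $|m|>\kappa$ is at most double. So outside $[-\kappa,\kappa]$ the mass points of $\nu$ are exactly the double eigenvalues, with masses $\sqrt{2(m^2-\kappa^2)/\chi''(m)}$. For $|x|>\kappa$ the equation $x_k=m$ means that $|q^{2k+1}u_m|>\kappa$ and $x=x_{m,k}$. Hence (5.5) gives the discrete part of (5.2). If $\kappa=0$, then $\nu(\{0\})^2=\lim_{y\to0}y^4/\chi(y)=0$, because $M\ne0$. This proves theorem 5.1.

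**Corollary 5.3.** *The spectrum of a quadratic element $\rho$ is*
$$
[-\kappa,\kappa]\ \cup\ \bigl\{x\in\mathbb R:\ |x|>\kappa,\ x_k\in[m_1,m_2]\cup[m_3,m_4]\text{ for some }k\in\mathbb Z_+\bigr\}.
$$
*If $\|M\|=J(u)$ with $u\ge\kappa$, then $\|\rho\|=J(\max(\kappa,|q|u))$. Two quadratic elements with the same $\kappa$ have the same distribution if and only if their matrices have the same eigenvalues, counted with multiplicity.*

*Proof.* Since $h$ is faithful, the spectrum is the support of $\mu$. On $(-\kappa,\kappa)$ every term of (5.3) is positive, by (i) of §3. If $\kappa=0$, then $0$ is in the spectrum because $\pi_\phi(\rho)$ is compact. For $|x|>\kappa$ the $k$-th term of (5.3) is positive exactly when $\chi(x_k)<0$, i.e. when $x_k\in(m_1,m_2)\cup(m_3,m_4)$. The cases $m_1=m_2$ and $m_3=m_4$ are accounted for by the mass points. This gives the spectrum, and hence the norm. For fixed $\kappa$, the polynomial $\chi$ determines $\mu$ by (5.4), and $\mu$ determines $\chi$ by (4.7) and (4.8). ∎

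So for $\kappa=1$ the distributions are in one-to-one correspondence with the quadruples satisfying (2.6). The same argument also gives the spectral analysis of the operator (4.3) before averaging over $\phi$.

**Proposition 5.4.** *Let $\kappa>0$. The operator $\pi_\phi(\rho)$ has absolutely continuous spectrum $[-\kappa,\kappa]$ and no singular continuous spectrum. Its eigenvalues are the finitely many real $x$ with $|x|>\kappa$ and $\lambda_\phi(x_k)=0$ for some $k$. The density of $\mu_\phi$ on $(-\kappa,\kappa)$ and its mass at such an eigenvalue are, respectively,*
$$
\frac{|\delta|}\pi\sum_{k=0}^\infty\Bigl|\operatorname{Im}\frac1{\lambda_\phi(x_k)}\Bigr|
\qquad\text{and}\qquad
\frac{|\delta|}{\lambda_\phi'(x_k)}\sqrt{\frac{x^2-\kappa^2}{x_k^2-\kappa^2}} .
$$

*Proof.* By (4.6), the functions $G_\phi$ and $1/\lambda_\phi$ satisfy (5.4), so lemma 5.2 applies to $\mu_\phi$ and $\nu_\phi$. On each of the half-lines $y>\kappa$ and $y<-\kappa$ we have $\lambda_\phi'\ge1$. So each contains at most one zero of $\lambda_\phi$, and there $\nu_\phi$ has mass $1/\lambda_\phi'$. This determines $\mu_\phi$. If $\mathcal E$ is the spectral measure of $\pi_\phi(\rho)$, then $\mu_\phi(\cdot)=(1-q^2)\operatorname{tr}(D\mathcal E(\cdot))$. Since $D$ is positive and injective, $\mu_\phi$ and $\mathcal E$ have the same null sets. ∎

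## 6. The Haar functional on linear and on spherical elements

A self-adjoint linear form in the generators can be written as $\ell=\operatorname{Re}(s\alpha+t\gamma)$. Multiplying $\alpha$ and $\gamma$ by phases preserves $h$, cf. (2.3), so we may take $s,t\ge0$. Put $\omega=(q+q^{-1})/2$.

**Theorem 6.1.** *The distribution of $\ell=\operatorname{Re}(s\alpha+t\gamma)\neq0$ is absolutely continuous. Its density is $2|x|\,W(2x^2-s^2)$, where $W$ is given by (5.3) with*
$$
\kappa=s^2,\qquad \chi(y)=(y+s^2)(y+s^2\omega)^2(y-s^2-2t^2/q).
$$

*Proof.* By (2.1), $\rho=2\ell^2-s^2$ is the quadratic element with
$$
A=s^2,\qquad B=C=st(1+q^{-1}),\qquad E=t^2/q,\qquad F=t^2/q-s^2\omega .
$$
Its quadratic form is
$$
Q=s^2v_1^2+2st(1+q^{-1})v_1v_3+(2t^2/q-s^2\omega)v_3^2-s^2v_2^2-s^2\omega v_4^2 .
$$
Since $1+\omega=(1+q)^2/(2q)$, the block belonging to $v_1,v_3$ has eigenvalues $-s^2\omega$ and $s^2+2t^2/q$. This gives $\chi$. The only possible double eigenvalue outside $[-\kappa,\kappa]$ is $m=-s^2\omega$. It has $u_m=-s^2/q$, so $|qu_m|=\kappa$ and there are no mass points. Finally, the distribution of $\ell$ is even, because $\alpha\mapsto-\alpha$, $\gamma\mapsto-\gamma$ preserves $h$. A change of variables in (5.2) gives the result. ∎

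The element studied in [2, §4] is $2\ell$ with $q<0$, $s=1$ and $t^2=-q$. In the rest of this section we assume $q>0$ and check that the known theorems treated in [12] are contained in ours.

For $s=1$ and $t=0$ the right hand side of (4.2) is $1/((1+qz)(1+z/q))$, so $h(U_n(\rho))=(-1)^n$. Since $U_{2n}(\ell)=U_n(\rho)+U_{n-1}(\rho)$ and the distribution of $\ell$ is even, we get $h(U_n(\ell))=0$ for all $n\ge1$. This is Woronowicz's semicircle law [12, thm. 4.1].

The element $\rho_{\tau,\infty}=iq^\tau(\alpha^*\gamma-\gamma^*\alpha)-(1-q^{2\tau})\gamma^*\gamma$ has $A=B=E=0$, $C=-2iq^{\tau-1}$ and $F=q^{2\tau-1}-q^{-1}$. Its matrix has the double eigenvalues $-q^{-1}$ and $q^{2\tau-1}$. So $W=0$, and (5.2) puts the mass $(1-q^2)|x|/(1+q^{2\tau})$ at each of the points $x=-q^{2k}$ and $x=q^{2\tau+2k}$. This is the $q$-integral of [12, thm. 5.1].

Now let $s=q^{-\sigma}-q^\sigma$ and $t=q^{-\tau}-q^\tau$. Koornwinder's element $\rho_{\tau,\sigma}$ is (2.4) with $A=E=1$, $B=-it$, $C=-is$ and $F=-st/2$. Its matrix is the direct sum of
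$$
\begin{pmatrix}1&(t-s)/2\\(t-s)/2&-1-st/2\end{pmatrix}\quad\text{and}\quad
\begin{pmatrix}-1&(s+t)/2\\(s+t)/2&1-st/2\end{pmatrix}.
$$
Both blocks have the eigenvalues $m_+=J(q^{\sigma-\tau})$ and $m_-=-J(q^{\sigma+\tau})$. As $v_1^2+v_2^2$ is uniformly distributed on $[0,1]$ with respect to $dv$, the form $Q$ is uniformly distributed on $[m_-,m_+]$. So (4.1) becomes
$$
h\bigl((\mathcal D_qP)(\rho_{\tau,\sigma})\bigr)=\frac{P(m_+)-P(m_-)}{m_+-m_-}.
\tag{6.1}
$$

Put $a=-q^{\sigma+\tau+1}$, $b=-q^{-\sigma-\tau+1}$, $c=q^{\sigma-\tau+1}$ and $d=q^{-\sigma+\tau+1}$. Define polynomials by $\varphi_n(J(u);a)=(au,a/u;q^2)_n$. A direct calculation gives
$$
\mathcal D_q\varphi_{n+1}(\,\cdot\,;a/q)=-\frac{2a}q\,\frac{1-q^{2n+2}}{1-q^2}\,\varphi_n(\,\cdot\,;a).
$$
The polynomial $\varphi_{n+1}(\,\cdot\,;a/q)$ vanishes at $m_-$ and equals $(-q^{2\sigma},-q^{2\tau};q^2)_{n+1}$ at $m_+$. Insert it in (6.1) and divide by the case $n=0$. Since $ab=q^2$ and $abcd=q^4$, the result is
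$$
h\bigl(\varphi_n(\rho_{\tau,\sigma};a)\bigr)=\frac{1-q^2}{1-q^{2n+2}}\,(-q^{2\sigma+2},-q^{2\tau+2};q^2)_n=\frac{(ab,ac,ad;q^2)_n}{(abcd;q^2)_n}.
$$
Multiplying the Askey–Wilson weight in base $q^2$ by $\varphi_n(\,\cdot\,;a)$ replaces $a$ by $aq^{2n}$. By the Askey–Wilson integral [1, thm. 2.1, 2.5], the last quotient is therefore the integral of $\varphi_n(\,\cdot\,;a)$ against the normalised Askey–Wilson measure $dm(x;a,b,c,d\,|\,q^2)$, mass points included. The $\varphi_n$ span the polynomials, so this measure is the distribution of $\rho_{\tau,\sigma}$. Thus Koornwinder's theorem [13, thm. 5.3], [12, thm. 6.1] is the case $\kappa=1$, $m_1=m_2$, $m_3=m_4$ of theorem 5.1.
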